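\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\renewcommand{\theprop}{A\arabic{prop}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nA}[1]{\|#1\|_{A}}

\title{On polygenic prediction and genetic correlation estimation across populations under the coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polygenic risk scores (PRS) lose accuracy when they are applied outside the populations in which they were trained. Existing high-dimensional theory expresses the accuracy of a PRS, and the bias of the genetic correlation estimated from it, through a number of independent variants or through given linkage disequilibrium (LD) matrices. It does not say how these depend on the history of the populations. We derive accuracy and bias from the evolutionary model itself. Genotypes follow the coalescent with recombination on an arbitrary admixture graph whose events are recent on the coalescent time scale. We prove that the optimal accuracy in every population converges to a limit given by an explicit convex program, with one variable for each edge of the graph. For two diverged populations this yields the portability law
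$1-r^2_{\rm target}=(1-r^2_{\rm source})^{\theta}$,
where $\theta$ is the share of logarithmic time that the populations have in common. The exponent depends on neither heritability nor sample size. The loss occurs although all causal variants are observed, their effects are shared, and $F_{ST}$ tends to zero. We also obtain the exact asymptotic bias of cross-trait ridge PRS estimators of genetic correlation, and show that for Gaussian effects no score is less attenuated than the optimally tuned one.
\end{abstract}

\section{Introduction}\label{sec1}

A polygenic risk score (PRS) adds up the estimated effects of many single nucleotide polymorphisms (SNPs) from a genome-wide association study (GWAS). Its correlation with a second trait is often reported as a measure of shared genetic basis. Zhao and Zhu (2019a) showed that this correlation is strongly attenuated. With $n$ discovery samples and $p$ independent SNPs, it converges to
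\begin{equation}\label{zz}
\varphi\, h_\eta\,\{n/(n+p/h_\alpha^2)\}^{1/2},
\end{equation}
where $\varphi$ is the genetic correlation and $h_\alpha^2,h_\eta^2$ are the heritabilities. The last factor is the accuracy formula of Daetwyler et al.\ (2008). Real SNPs are in linkage disequilibrium (LD), so in practice $p$ is replaced by a count of pruned SNPs or by an effective number $M_e$ of chromosome segments (Goddard, 2009). The difficulty is greatest when the discovery and target populations differ. Accuracy then falls sharply (Martin et al., 2019), and it falls even between closely related groups (Ding et al., 2023).

Three lines of work address this. The first uses random matrix theory for ridge and marginal scores (Dobriban and Wager, 2018; Zhao and Zhu, 2019b). Its closest result is that of Zhao, Yang and Zhu (2022), who give the trans-ancestry bias of the marginal score in terms of two LD matrices. There the matrices are inputs with bounded eigenvalues, and the standardized genotypes are linear transforms of independent variables. The second consists of approximate formulas based on an across-population $M_e$ (Wientjes et al., 2015; Raymond et al., 2020) or on measured LD and allele frequencies (Wang et al., 2020). The third starts from population genetics. Carlson et al.\ (2022) quantify allelic turnover at independent loci. McVean (2009) and Lehmann et al.\ (2026) express genetic relatedness through genealogies, and Lee et al.\ (2026) compute predictions from a given ancestral recombination graph. None of these works determines the attainable accuracy from the demographic history when loci are linked.

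We solve that problem for the standard neutral model of linked variation (Hudson, 1983). Our first contribution is Theorem~\ref{thm1}. For any pattern of splits and admixture events, and any allocation of discovery samples, it gives the limiting optimal accuracy in every population. Our second contribution is Theorem~\ref{thm2}, which replaces \eqref{zz} for ridge scores within and across populations, and which bounds the performance of all other scores. The convex program behind both theorems can be solved in important cases. It gives a power law for portability between diverged populations, and a linear law for recently admixed ones.

Section~\ref{sec2} introduces the model and states the two theorems. Sections~\ref{sec3} and~\ref{sec4} treat diverged and admixed populations. Section~\ref{sec5} discusses the scope of the results, and Appendix~A contains the proofs.

\section{Cross-population PRS with all SNPs}\label{sec2}

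\subsection{General setup}

\subsubsection{Genotypes}

We identify the chromosome with $[0,1]$ and measure time backward in units of $2N_e$ generations. Let $\rho=4N_eL_0$, where $L_0$ is the map length in Morgans. There are $D$ populations, called demes, and two disjoint samples of diploid individuals.
\begin{itemize}
\item The discovery GWAS has $n_d\ge0$ individuals from deme $d$, and $n=\sum_dn_d$.
\item The target GWAS has $n_*$ individuals from one deme $k$.
\end{itemize}
The ancestry of their haplotypes evolves as follows.
\begin{itemize}
\item Each lineage recombines at rate $\rho/2$ at a uniform position. Its ancestral material to the left and to the right passes to two lineages in the same deme. Lineages with no ancestral material are discarded.
\item Each pair of lineages in deme $d$ coalesces at rate $\kappa_d(t)\in[0,\bar\kappa]$. Thus the deme has effective size $N_e/\kappa_d(t)$, which may vary with time and with $\rho$.
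\item At times $0<\tau_1<\dots<\tau_J$, each lineage in deme $d$ independently moves to deme $d'$ with probability $P_j(d,d')$. The last move takes all lineages to one ancestral deme, in which the coalescence rate is $1$.
\end{itemize}
Rows of $P_j$ with a single nonzero entry describe splits or the persistence of a deme. Other rows describe admixture.

Mutations fall on the lineages as a Poisson process, with intensity $\mu$ per unit of time and length. Each mutation that is polymorphic in the combined sample is a SNP. We center the allele counts at their discovery means and divide by $\sqrt{2\mu}$. This gives genotype matrices $X\in\mathbb R^{n\times p}$ and $W\in\mathbb R^{n_*\times p}$.

Put $\tau_0=0$. An \emph{edge} $e$ is a deme $d$ during an interval $[\tau_j,\tau_{j+1})$, or the ancestral deme during $[\tau_J,1]$. Its \emph{LD length} is
\[
\ell_e=\int_e\kappa_d(t)\,\nu(t)\,dt,\qquad \nu(t)=\min\{1,\,2/(\rho t)\}.
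\]
Here $\nu(t)$ is the typical length of a segment inherited intact for time $t$. The link between such lengths and the times at which LD arises is classical (Hayes et al., 2003).

\begin{condition}\label{con1}
The constants $D,J,\bar\kappa$ and the matrices $P_j$ are fixed. As $\rho\to\infty$:
\begin{enumerate}
\item[(i)] $\rho\tau_1\to\infty$, $\tau_J\to0$ and $\mu/n\to\infty$;
\item[(ii)] $n\log\rho/\rho$ and $n_*/n$ have positive finite limits, the second being $f_*$;
\item[(iii)] $n_d/n\to f_d$ for each deme, and $n\ell_e\to s_e$ for each edge.
\end{enumerate}
\end{condition}

The numbers $n\ell_e$ are bounded by (ii), so (iii) always holds along a subsequence. The assumption on $\mu$ holds when the mutation and recombination rates are comparable, as they are in humans.

\subsubsection{Polygenic traits and genetic effects}

The two traits are
\[
\y_\alpha=X\alpha+\epsilon_\alpha,\qquad \y_\eta=W\eta+\epsilon_\eta .
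\]
They may be different traits, or one trait whose effects differ between the samples.

\begin{condition}\label{con2}
Given the genotypes, the pairs $(\alpha_j,\eta_j)$ are i.i.d.\ from a law that depends only on $\rho$. They have mean zero, unit variances, fixed correlation $\varphi$, and fourth moments $o(\mu)$. The errors are independent of one another and of everything else, with mean zero and bounded fourth moments. Their variances are $\lambda_0=(1-h_\alpha^2)/h_\alpha^2$ and $(1-h_\eta^2)/h_\eta^2$, for fixed $h_\alpha\in(0,1)$ and $h_\eta\in(0,1]$.
\end{condition}

Sparse architectures are included. For example, each SNP may be causal with probability $\pi_0$, with a Gaussian effect of variance $1/\pi_0$, provided $\mu\pi_0\to\infty$.

\subsubsection{Scores and genetic correlation estimators}

For $\lambda>0$, the ridge PRS and the associated estimator of $\varphi$ are
\[
\Sh_\lambda=W(X^TX+\lambda I)^{-1}X^T\y_\alpha,\qquad
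G_{\alpha\eta}(\lambda)=\frac{\y_\eta^T\Sh_\lambda}{|\y_\eta|\,|\Sh_\lambda|},
\]
where $|\cdot|$ is the Euclidean norm. The score uses the summary statistics $X^T\y_\alpha$ and the LD matrix $X^TX$. Define
\[
\Sigma_\lambda=WW^T-WX^T(XX^T+\lambda I)^{-1}XW^T .
\]
The score $\Sh_{\lambda_0}$ is the best linear predictor of $W\alpha$, and $\Sigma_{\lambda_0}$ is its error covariance given the genotypes (Henderson, 1975). When effects and errors are Gaussian, $\Sh_{\lambda_0}$ is the posterior mean, so it is optimal among all predictors.

\subsection{Prediction accuracy}

A single lineage started in deme $d$ follows a random path $\gamma$ of edges, determined by the matrices $P_j$. Write $\E_d$ for expectation over this path. For a real vector $u=(u_e)$, set
\begin{equation}\label{Psi}
c_d(u)=\E_d\exp\Big(-\sum_{e\in\gamma}u_e\Big),\qquad
\Psi_\lambda(u)=\sum_df_d\log\{\lambda+c_d(u)\}+\sum_e\frac{u_e^2}{2s_e},
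\end{equation}
with the constraint $u_e=0$ when $s_e=0$. Each logarithm is a log-sum-exp of affine functions, so $\Psi_\lambda$ is strongly convex. Let $u^*$ be its minimizer, and put
\[
c_d^*(\lambda)=c_d(u^*),\qquad r_d^2=1-c_d^*(\lambda_0).
\]
By the implicit function theorem, $c_d^*$ is a smooth function of $\lambda$.

\begin{thm}\label{thm1}
Under Conditions~\ref{con1} and~\ref{con2}, for every $\lambda>0$,
\[
n_*^{-1}\tr WW^T\to1\qquad\text{and}\qquad n_*^{-1}\tr\Sigma_\lambda\to c_k^*(\lambda)\qquad\text{in }L^1 .
\]
In particular, the optimal prediction error satisfies
\[
n_*^{-1}\,\E|W\alpha-\Sh_{\lambda_0}|^2\to 1-r_k^2 .
\]
\end{thm}

\begin{remark}
Thus $r_k^2$ is the fraction of genetic variance in deme $k$ that can be predicted. The target deme need not contribute to the discovery GWAS. The limit involves neither the number of SNPs nor the number of causal SNPs. Population sizes and event times enter only through the LD lengths.
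\end{remark}

\subsection{Asymptotic bias and correction}

\begin{thm}\label{thm2}
Assume Conditions~\ref{con1} and~\ref{con2}.
\begin{enumerate}
\item[(a)] Let $c=c_k^*(\lambda)$ and $c'=dc_k^*(\lambda)/d\lambda$. If $c<1$, then
\[
G_{\alpha\eta}(\lambda)=\varphi\,h_\eta\,\frac{1-c}{\{1-c+(\lambda_0-\lambda)c'\}^{1/2}}+o_p(1).
\]
In particular, $G_{\alpha\eta}(\lambda_0)=\varphi h_\eta r_k+o_p(1)$ if $r_k>0$.
\item[(b)] Suppose that the effects and errors are Gaussian. Then every nonzero score $S\in\mathbb R^{n_*}$ computed from $(X,W,\y_\alpha)$ satisfies
\[
\frac{|\y_\eta^TS|}{|\y_\eta|\,|S|}\le|\varphi|\,h_\eta\,r_k+o_p(1).
\]
\end{enumerate}
\end{thm}

\begin{remark}
Part (b) covers marginal scores, SNP screening and Bayesian scores. For Gaussian effects, the attenuation $h_\eta r_k$ therefore cannot be reduced by a better choice of weights. It can be corrected. If $r_k>0$ and the heritabilities are known, then
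\[
G^A_{\alpha\eta}=\frac{G_{\alpha\eta}(\lambda_0)}{h_\eta\,(1-n_*^{-1}\tr\Sigma_{\lambda_0})^{1/2}}=\varphi+o_p(1).
\]
The denominator is the usual reliability correction. It is computed from the genotypes and needs no estimate of the demography.
\end{remark}

\section{Diverged populations}\label{sec3}

Suppose that there is no admixture. Each deme then has one path to the root. Let $s_{dj}$ be the sum of $s_e$ over the edges common to the paths of demes $d$ and $j$.

\begin{cor}\label{cor1}
Without admixture, the accuracies satisfy
\begin{equation}\label{tree}
-\log(1-r_d^2)=\sum_j s_{dj}\,f_j\,\frac{h_\alpha^2(1-r_j^2)}{1-h_\alpha^2r_j^2},\qquad d=1,\dots,D.
\end{equation}
If all discovery samples come from deme $1$ and $s_{11}>0$, then
\begin{equation}\label{power}
1-r_k^2=(1-r_1^2)^{\theta},\qquad \theta=s_{1k}/s_{11}\in[0,1].
\end{equation}
\end{cor}

The exponent $\theta$ is a ratio of LD lengths, so it is the same for all traits and sample sizes. The size of the target population after the split does not affect it.

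Consider two demes with $\kappa_d\equiv1$ that split at time $\tau_1=\rho^{-\theta+o(1)}$. Then $s_{12}=\theta s$, where
\[
s=s_{11}=\lim\frac n{M_e},\qquad M_e=\frac{\rho}{2\log\rho}=\frac{2N_eL_0}{\log(4N_eL_0)} .
\]
This $M_e$ is the number proposed by Goddard (2009). For a split $g$ generations ago,
\[
\theta=\lim\frac{\log(2N_e/g)}{\log(4N_eL_0)} .
\]

\begin{remark}
The mean coalescence time of any two haplotypes is $1+O(\tau_J)$, so $F_{ST}\to0$. Nevertheless $\theta$ can take any value in $[0,1]$. Each factor of ten in the split time costs the same amount of $\theta$. A substantial loss of accuracy therefore needs no untyped causal variants, no difference in effects, and no appreciable difference in allele frequencies.
\end{remark}

\begin{remark}
Let $\theta>0$. By \eqref{tree} and \eqref{power}, the unexplained fraction in the target deme equals $\delta\in(0,1)$ exactly when
\[
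s=\theta^{-1}\log(1/\delta)\,\big(1+\lambda_0\,\delta^{-1/\theta}\big).
\]
As $s$ grows, this fraction is asymptotic to $(\lambda_0\log s/s)^\theta$. A formula of the type \eqref{zz} gives order $1/s$ for every fixed across-population $M_e$. Hence no choice of effective number reproduces the law.
\end{remark}

\begin{cor}\label{cor2}
In the two-deme example, let the discovery deme be $1$ and the target deme be $2$, and let $\theta>0$. If first $\rho\to\infty$ and then $\lambda\to\infty$, the limit of $G_{\alpha\eta}(\lambda)$ is
\[
\varphi\,h_\eta\,\Big\{\frac{\theta}{1+\theta/2+1/(s h_\alpha^2)}\Big\}^{1/2}.
\]
The same formula holds with $\theta=1$ when the target deme is $1$.
\end{cor}

Large penalties correspond to marginal weights, so this is the counterpart of \eqref{zz}. Within one population, $n/(n+p/h_\alpha^2)$ is replaced by $n/(3n/2+M_e/h_\alpha^2)$, which stays below $2/3$. We do not claim that the two limits can be interchanged.

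\section{Admixed populations}\label{sec4}

Theorem~\ref{thm1} permits admixed individuals in both samples and admixture at any depth of the graph. The answer is simplest for a recent event.

\begin{cor}\label{cor3}
Suppose that deme $k$ was formed at time $\tau_1=\rho^{-1+o(1)}$, with proportions $\pi_d=P_1(k,d)$ from demes $d$ that satisfy $P_1(d,d)=1$. Then
\[
r_k^2=\sum_d\pi_d\,r_d^2
\]
for every composition of the discovery GWAS.
\end{cor}

An approximately linear dependence on ancestry was observed for height by Bitarello and Mathieson (2020).

\section{Discussion}\label{sec5}

Under the neutral coalescent, the accuracy of a PRS and the attenuation of cross-trait estimates are determined by the convex program \eqref{Psi}. Given a fitted demography, the program shows how any allocation of discovery samples serves each target population.

The results have limitations. They concern one chromosome with uniform recombination, and effects that are independent of allele frequency. Selection and continuous migration are not covered, and neither are split times bounded away from zero. The error terms in the proof decay only logarithmically in $\rho$, and we report no simulations or data analysis. For the marginal score itself, we prove only the upper bound in Theorem~\ref{thm2}(b).

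\section*{Appendix A: Proofs}

We first approximate the relationship matrix by a matrix $A_{t_1}$ of identity-by-descent sharing. We then follow a weighted resolvent of $A_t$ from $t=0$, where it is deterministic, to $t=t_1$. The weights are chosen so that its drift cancels. This is the method of characteristics of random matrix theory; see von Soosten and Warzel (2019). With one deme, the characteristics are those of the multiplicative Brownian motion of Biane (1997). Here the drift also depends on a random operator on the chromosome, one for each deme, and most of the work goes into controlling these operators in trace norm.

\subsection*{A.1 Notation and two-locus estimates}

Let $N=2(n+n_*)$, $L=\log\rho$ and $t_1=L^{-3}$. Then $N\asymp\rho/L$ and $N\int_0^{t_1}\nu\lesssim1$. Implied constants and $o(\cdot)$ terms are uniform in $t$, but may depend on the fixed parameters. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms.

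Operators on $L^2[0,1]$ are identified with their kernels, and $\circ$ is the pointwise product of kernels. Put $z=\rho|x-y|/2$ and $C_t(x,y)=e^{-zt}$. Then $C_t\succeq0$, and
\[
\tr C_t=1,\quad \|C_t\|\le2\nu,\quad\|C_t\|_2^2\le\nu,\quad\iint C_t\le2\nu,\quad\iint\min(1,1/z)\lesssim L/\rho .
\]
Since $e^{-|x|}$ is a characteristic function, $M\mapsto C_t\circ M$ is an average of unitary conjugations. It therefore contracts $\|\cdot\|_1$ and $\|\cdot\|_2$.

For a lineage $a$ at time $t$, let $v_a(x)\in\{0,1\}^N$ mark the haplotypes that descend from $a$ at position $x$. Thus $\sum_av_a(x)=\one$. Define $V_a:L^2[0,1]\to\mathbb R^N$ by $V_a\psi=\int v_a\psi$. Writing $a\in d$ when $a$ is in deme $d$, set
\[
A^d=\sum_{a\in d}V_aV_a^*,\quad A=\sum_dA^d,\quad\bar V_d=\sum_{a\in d}V_a,\quad R=\sum_aV_a^*V_a,\quad Y=\sum_a\|V_a^*V_a\|_2^2 .
\]
We have $\tr A=\tr R=N$ and $\|\bar V_d\|_2^2\le N$. The number of lineages is dominated by a linear birth process, so all martingales below are square integrable.

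\begin{prop}\label{A1}
For $t\le t_1$:
\begin{enumerate}
\item[(a)] $\E\sum_a|v_a(x)|^2|v_a(y)|^2\lesssim Ne^{-zt}+N^2\min(t,1/z)$, and $\E\sum_a|v_a(x)-v_a(y)|^2\le2Nzt$;
\item[(b)] $\E\|R-NC_t\|_2^2\lesssim N^2\nu/L^2$, and hence $\E\|R\|_2^2\lesssim N^2\nu$;
\item[(c)] $\E Y\lesssim N(\nu+1/L)$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] $\E\int_0^{t_1}\sum_{a,b}\|V_aV_b^*\|_1^2\,dt\lesssim N^2L^2/\rho$;
\item[(e)] $\E\sum_{a\ne b}\|V_aV_b^*\|_2^2\lesssim N^2(\nu+1/\rho)$ for all $t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a pair $(i,x)$ of a haplotype and a position a \emph{particle}. Two particles at $x$ and $y$ are \emph{together} if one lineage carries both. When together they separate at rate $z$, and when apart they join at rate at most $\bar\kappa$. Moves between demes do neither. So the probability that they are together at time $t$, having been apart earlier, is at most $\bar\kappa m$, where $m=\min(t,1/z)$.

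(a) The first sum counts the pairs $(i,j)$ with $(i,x)$ and $(j,y)$ together. The second is twice the number of $i$ with $(i,x)$ and $(i,y)$ apart.

(b) The kernel of $R$ is $\sum_i(I_i+I_i')$. Here $I_i$ indicates that $(i,x)$ and $(i,y)$ have been together throughout $[0,t]$, and $I_i'$ that they have separated and rejoined. Thus $\E I_i=e^{-zt}$ and $\E(\sum_iI_i')^2\le\bar\kappa N^2m$. For $i\ne j$, distinguishing whether the two intact pairs have coalesced gives $\E I_iI_j\le e^{-2zt}+\bar\kappa te^{-zt}$. Hence
\[
\E\|R-NC_t\|_2^2\lesssim N\nu+N^2t\nu+N^2L/\rho .
\]
Now use $t\le L^{-3}$ and $\nu\ge2L^3/\rho$.

(c) $Y$ is the integral over $(x,y)$ of the number of pairs $(i,j)$ for which $(i,x),(i,y),(j,x),(j,y)$ are all together. The pairs $i=j$ contribute $O(N\nu+NL/\rho)$ to the mean. For $i\neq j$, consider the first three particles. The state in which all three are together is left at rate $z$. It is entered at rate at most $\bar\kappa$, and only from states in which two of them are together. Those states have probability at most $e^{-zs}+3\bar\kappa s$ at time $s$. So the probability at time $t$ is $O(te^{-zt}+tm)$, and these pairs contribute $O(N^2/\rho)=O(N/L)$.

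(d) We have $\|V_aV_b^*\|_1\le\int|v_a||v_b|$. By Cauchy--Schwarz,
\[
\sum_{a,b}\|V_aV_b^*\|_1^2\le\iint\Big(\sum_a|v_a(x)||v_a(y)|\Big)^2\le N\iint\sum_i\chi_i ,
\]
where $\chi_i$ indicates that the lineage of $(i,x)$ carries some material at $y$. This indicator drops to zero at rate $z$. It returns to one at rate at most $\sum_d\kappa_dn_d^y$, where $n_d^y$ counts the lineages in deme $d$ with material at $y$. Therefore
\[
\int_0^{t_1}\E\chi_i\,dt\le\min(t_1,1/z)\Big(1+\E\int_0^{t_1}\sum_d\kappa_dn^y_d\,dt\Big).
\]
Between the times $\tau_j$, the count $n_d^y$ is a death chain that leaves state $l$ at rate $\kappa_dl(l-1)/2$. On each such interval, $\E\int\kappa_dn_d^y\,dt\le\bar\kappa t_1+\sum_{l=2}^N2/(l-1)\lesssim L$. Integration over $(x,y)$ gives (d).

(e) The sum is the integral over $(x,y)$ of the number of pairs $i\neq j$ for which $(i,x),(i,y)$ are on one lineage and $(j,x),(j,y)$ are on another. Let $\zeta_s\in\{0,1,2\}$ count the lineages that carry both an $x$-particle and a $y$-particle among these four. It decreases at rate at least $z\zeta_s$ and increases at rate at most $4\bar\kappa$. So $\E\zeta_s\le2e^{-zs}+4\bar\kappa/z$, and
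\[
\mathbb P(\zeta_t=2)\le e^{-2zt}+4\bar\kappa\int_0^te^{-2z(t-s)}\E\zeta_s\,ds\lesssim e^{-zt}+z^{-2}\qquad(z\ge1).
\]
The set $\{z<1\}$ has measure $O(1/\rho)$, and (e) follows.
\end{proof}

We will use (b) in the following form. Let $t\le t_1$, and let $M$ be a random self-adjoint operator with $\|M\|_2\lesssim\|R\|_2+N\nu^{1/2}$. Writing $R=NC_t+(R-NC_t)$ gives
\begin{equation}\label{star}
\E\tr(|M|R)\lesssim N\nu\,\E\|M\|_1+N^2\nu/L .
\end{equation}

\subsection*{A.2 Reduction to the recent past}

Let $K$ be the Gram matrix of the rows of $X$ and $W$. Let $U$ be the $(n+n_*)\times N$ matrix that adds the two haplotypes of each individual and divides by $\sqrt2$, so that $UU^T=I$. Put $U_0=U(I-\one\beta^T)$, where $\beta$ is the uniform probability vector on the discovery haplotypes. Then $U_0\one=0$ and $\|U_0\|\lesssim1$. A mutation on lineage $a$ at position $x$ gives the genotype column $\mu^{-1/2}U_0v_a(x)$.

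\begin{prop}\label{A2}
We have $\E\|K-U_0A_{t_1}U_0^T\|_1=o(N)$, and $n_*^{-1}\tr WW^T\to1$ in $L^1$. Also, with a constant independent of $\omega>0$,
\begin{equation}\label{UI}
\limsup_{\rho\to\infty}N^{-1}\,\E\tr\{\omega K^2(I+\omega K)^{-1}\}\lesssim\omega .
\end{equation}
\end{prop}

\begin{proof}
Given the genealogy, $K$ has mean $\bar K=\int_0^\infty U_0A_tU_0^T\,dt$. Since $U_0\one=0$, the sum $\sum_a|U_0v_a(x)|^2$ is at most a constant times $N^{-1}$ times the number of haplotype pairs not yet coalesced at $x$. Hence $\E\tr U_0A_tU_0^T\lesssim Ne^{-t}$. The variance formula for Poisson sums and $|U_0v_a(x)|^2\lesssim N$ give $\E\|K-\bar K\|_2^2\lesssim N^2/\mu=o(N)$. Thus $\E\|K-\bar K\|_1=o(N)$.

Recombination and moves between demes leave $A$ unchanged. A coalescence of $a$ and $b$ adds $V_aV_b^*+V_bV_a^*$. Therefore
\[
A_t=I+\int_0^t\sum_d\kappa_d(\bar V_d\bar V_d^*-A^d)\,ds+M_t ,
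\]
where $M_t$ is a martingale and the integrand has trace norm $O(N)$. By Proposition~\ref{A1}(e), $\E\|M_t-M_s\|_2^2\lesssim N^2\int_s^t(\nu+1/\rho)$.

After time $\tau_J$ the integrand equals $\one\one^T-A$. With $t'=\max(t_1,\tau_J)$ and $t_2=L^{1/2}$, this gives
\[
\int_{t'}^{t_2}U_0A_tU_0^T\,dt=U_0(A_{t'}-A_{t_2}+M_{t_2}-M_{t'})U_0^T .
\]
Hence $\bar K$ differs from $U_0(A_{t_1}+M_{t_2}-M_{t_1})U_0^T$ by a matrix of expected trace norm $O(Nt'+Ne^{-t_2})$. Since $\E\|M_{t_2}-M_{t_1}\|_2^2\lesssim N^2L^{1/2}/\rho=o(N)$, the first claim follows.

Now put $K_1=U_0(I+M_{t_1})U_0^T$. Then $\E\|K-K_1\|_1=o(N)$ and $\E\|K_1\|_2^2\lesssim N$. The target rows of $U_0$ have squared length $1+1/n$. The trace of the target block of $U_0M_{t_1}U_0^T$ has variance $o(N^2)$ by Proposition~\ref{A1}(d). This proves the second claim. Finally, $s\mapsto\omega s^2/(1+\omega|s|)$ is $1$-Lipschitz and at most $\omega s^2$. Lidskii's inequality bounds the $\ell_1$ distance between the ordered eigenvalues of $K$ and $K_1$ by $\|K-K_1\|_1$, and \eqref{UI} follows.
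\end{proof}

\subsection*{A.3 Characteristics}

Fix $\lambda,\omega>0$. Let $\Lambda$ be diagonal, with $\lambda_i=\lambda$ for discovery individuals and $\lambda_i=1/\omega$ for target individuals. Let $d(i)$ be the deme of individual $i$. Let $\ell_e'$ be $\ell_e$ with the integral restricted to $[0,t_1]$. Then $n(\ell_e-\ell_e')\lesssim n\log L/\rho\to0$. Let $u$ minimize
\[
\sum_i\log\{\lambda_i+c_{d(i)}(u)\}+\sum_e\frac{u_e^2}{2\ell_e'} ,
\]
with $u_e=0$ when $\ell_e'=0$. Divide by $n$ and use the variables $u_e/\sqrt{n\ell_e'}$. The objective is then uniformly strongly convex and continuous in its parameters, so its minimizer is continuous in them. It follows that $c_k(u)$ converges to a limit $c_k(\lambda,\omega)$, which is obtained by minimizing $\Psi_\lambda+f_*\log(1+\omega c_k)$. For the same reason, $c_k(\lambda,\omega)\to c_k^*(\lambda)$ as $\omega\to0$.

Spread $u_e$ along the part of $e$ in $[0,t_1]$, with density $u_e\kappa_d(t)\nu(t)/\ell_e'$. Let $u_\gamma[s,t]$ be the amount that a path $\gamma$ collects between times $s$ and $t$. Define
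\begin{align*}
g_d(t)&=\E\big(e^{-u_\gamma[t,t_1]}\big)\quad\text{for a path started in $d$ at time $t$},\\
q_d(t)&=\sum_i\{\lambda_i+g_{d(i)}(0)\}^{-1}\,\E_{d(i)}\big(e^{-u_\gamma[0,t]};\ \gamma\text{ is in $d$ at time }t\big).
\end{align*}
Thus $g_d(0)=c_d(u)$ and $g_d(t_1)=1$. On an edge $e$ with $\ell_e'>0$, the Markov property and the first-order condition for $u$ give
\[
g_d(t)q_d(t)=\sum_i\frac{\E_{d(i)}(e^{-u_\gamma[0,t_1]};\,e\in\gamma)}{\lambda_i+c_{d(i)}(u)}=\frac{u_e}{\ell_e'} .
\]
In particular $0\le u_e\le N\ell_e'\lesssim1$. Hence $1\lesssim g_d\le1$ and $0\le q_d\lesssim N$, and
\begin{equation}\label{char}
\dot g_d=\kappa_d\nu g_d^2q_d,\quad\dot q_d=-\kappa_d\nu g_dq_d^2,\quad g(\tau_j-)=P_jg(\tau_j),\quad q(\tau_j)=P_j^Tq(\tau_j-).
\end{equation}

Now define
\begin{gather*}
B_t=\sum_dg_d(t)A_t^d,\qquad H_t=U^T(\Lambda+UB_tU^T)^{-1}U,\\
\Phi_d(M)=\sum_{a\in d}V_a^*MV_a,\qquad\Phi_d^*(M)=\sum_{a\in d}V_aMV_a^*,\\
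Q_a=V_a^*HV_a,\qquad Q^d=\Phi_d(H),\qquad\Delta^d=Q^d-q_dC_t .
\end{gather*}
At time zero, $H_0$ is deterministic and $\Delta^d_0=0$.

We have $H\succeq0$, $\|H\|\lesssim1$ and $HBH\preceq H$. Since the $g_d$ are bounded below,
\begin{equation}\label{basic}
\|(I+A)^{1/2}H^{1/2}\|\lesssim1,\qquad\sum_{a,b}\|V_a^*HV_b\|_2^2=\|A^{1/2}HA^{1/2}\|_2^2\lesssim N .
\end{equation}
In particular, $\|V_a^*H\|$ and $\|Q_a\|$ are bounded. Also $0\preceq Q^d\preceq\|H\|R$, so \eqref{star} applies to $\Delta^d$.

For an $N\times N$ matrix $M$, put $\nA{M}=\|(I+A)^{1/2}M(I+A)^{1/2}\|_1$. If $\|M_0\|\le1$, then $\Phi_d^*(M_0)=A^{1/2}M_1A^{1/2}$ with $\|M_1\|\le1$. By duality and \eqref{basic},
\begin{equation}\label{norms}
\|\Phi_d(M)\|_1\le\|A^{1/2}MA^{1/2}\|_1\le\nA{M},\qquad\|M\|_1\le\nA{M},\qquad\nA{HMH}\lesssim\|M\|_1 .
\end{equation}
For self-adjoint $M_0$, we also have $\|\Phi_d^*(M_0)\|_1\le\tr(|M_0|R)$.

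If $B$ changes to $B+\delta$, then $H$ changes to a matrix $H'$ with
\begin{equation}\label{res}
H'-H=-H'\delta H=-H\delta H+H\delta H'\delta H .
\end{equation}

Call $t\le t_1$ \emph{regular} if $t\ge L/\rho$ and $[t/L,t]$ contains no $\tau_j$. At regular times $\nu\le2/L$. The other times in $[0,t_1]$ carry little weight:
\begin{equation}\label{irr}
N\int_{\rm irregular}\nu\,dt\lesssim N\log L/\rho\to0 .
\end{equation}

\begin{prop}\label{A3}
At regular times, $\E\|\Phi_d^*(C_t)-\nu A_t^d\|_1=o(N\nu)$.
\end{prop}

\begin{proof}
Fix $t$ and write $\nu=\nu(t)=2/(\rho t)$. For $s\in[t/L,t]$, put $\Gamma_s=C_{2t-s}-\nu I$ and $\Xi_s=\sum_{a\in d}V_a\Gamma_sV_a^*$, using the lineages at time $s$. Then $\|\Gamma_s\|\le3\nu$, and we must bound $\Xi_t$. No lineage changes deme in this interval.

At $s=t/L$, the kernel of $V_a\Gamma_s$ is
\[
\int C_{2t-s}(x,y)\{v_a(y)-v_a(x)\}\,dy+\Big\{\int C_{2t-s}(x,y)\,dy-\nu\Big\}v_a(x).
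\]
By Cauchy--Schwarz and Proposition~\ref{A1}(a), the first term contributes $O(N\nu^2/L)$ to $\E\sum_a\|V_a\Gamma_s\|_2^2$. The last factor in braces is $O(\nu)(L^{-1}+e^{-x/\nu}+e^{-(1-x)/\nu})$, so the second term also contributes $O(N\nu^2/L)$. Since $\sum_a\|V_a\|_2^2=N$, we get $\E\|\Xi_{t/L}\|_1\lesssim N\nu L^{-1/2}$.

The drift of $\Xi_s$ due to recombination is cancelled by $\partial_s\Gamma_s=z\circ C_{2t-s}$. The drift due to coalescence is $\kappa_d(\bar V_d\Gamma_s\bar V_d^*-\Xi_s)$. It has trace norm $O(N\nu)$, and it acts for a time at most $t_1$.

It remains to bound the martingale part in $\|\cdot\|_2$. A coalescence adds $V_a\Gamma_sV_b^*$ and its transpose, and $\sum_{a,b}\|V_a\Gamma_sV_b^*\|_2^2\le\|\Gamma_s\|^2\|R\|_2^2$. These jumps contribute at most a constant times
\[
\nu^2N^2\int_{t/L}^t\nu(s)\,ds\lesssim\nu^2N^2\log L/\rho=o(N\nu^2)
\]
to the second moment. A recombination of $a$ at $\xi$ subtracts $(V_a\psi_-)(V_a\psi_+)^T$ and its transpose. Here $\psi_\pm$ are the restrictions of $C_{2t-s}(\cdot,\xi)$ to the two sides of $\xi$, and $\int\psi_\pm\le\nu$. By Cauchy--Schwarz and Proposition~\ref{A1}(a),
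\[
\E\sum_a|V_a\psi_-|^2|V_a\psi_+|^2\lesssim\nu^4(N+N^2t).
\]
These jumps contribute at most a constant times $\rho t\,\nu^4(N+N^2t)\lesssim N\nu^2(\nu+N/\rho)=o(N\nu^2)$. The bound $\|\cdot\|_1\le N^{1/2}\|\cdot\|_2$ completes the proof.
\end{proof}

\subsection*{A.4 The drift}

Let $\cD$ denote the drift between the times $\tau_j$, including explicit dependence on $t$. Put $\cE(t)=\sum_d\E\|\Delta_t^d\|_1$.

\begin{prop}\label{A4}
There is a deterministic function $\varepsilon\ge0$ with $\int_0^{t_1}\varepsilon=o(N)$ such that
\[
\cD\Delta^d=-z\circ\Delta^d-\kappa_dg_dq_d^2(C_t^2-\nu C_t)+F^d,
\qquad
\E\nA{\cD H}+\E\|F^d\|_1\lesssim N\nu\,\cE+\varepsilon .
\]
Here $C_t^2$ is the operator square.
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if its expected size is $O(N)+o(N^2\nu)$ at regular times and $O(N+N^2\nu)$ at the other times. By \eqref{irr}, its expected size integrates to $o(N)$.

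\emph{Step 1: large singular values.} Write $V_a=V_a^{\rm s}+V_a^{\rm l}$, where $V_a^{\rm s}$ keeps the singular values at most $L^{-1/4}$. Put $R^{\rm l}=\sum_a(V_a^{\rm l})^*V_a^{\rm l}$. Then $R^{\rm l}\preceq R$ and $\tr R^{\rm l}\le L^{1/2}Y$. Likewise, $\sum_aQ_a^2$ is dominated by a constant multiple of $R$ and has trace $O(Y)$. By \eqref{star} and Proposition~\ref{A1}(b,c),
\begin{equation}\label{neg}
\tr(R^{\rm l}R)\quad\text{and}\quad\tr\Big(R\sum_aQ_a^2\Big)\quad\text{are negligible.}
\end{equation}

\emph{Step 2: the drift of $H$.} Recombination does not change $H$. A coalescence of $a,b\in d$ has $\delta=g_d(V_aV_b^*+V_bV_a^*)$. By \eqref{res},
\[
H'-H=-H\delta H+H\delta H\delta H+H\delta(H'-H)\delta H .
\]
We sum each term over unordered pairs in $d$ and measure it in $\nA{\cdot}$, using \eqref{norms}.

The first term is negligible, because $\sum\delta=g_d(\bar V_d\bar V_d^*-A^d)$ has trace norm $O(N)$.

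For the third term, let $\delta^{\rm s}$ be $\delta$ with $V_a,V_b$ replaced by $V_a^{\rm s},V_b^{\rm s}$, and let $\delta^{\rm l}=\delta-\delta^{\rm s}$. Then
\[
\|\delta^{\rm s}\|\le2L^{-1/2},\qquad\sum\|\delta\|_2^2\lesssim\|R\|_2^2,\qquad\sum\|\delta^{\rm l}\|_2^2\lesssim\tr(R^{\rm l}R).
\]
Since $\|H'-H\|_2\lesssim\|\delta\|_2$ and $\|H'-H\|\lesssim1$,
\[
\|\delta(H'-H)\delta\|_1\lesssim L^{-1/2}\|\delta\|_2^2+\|\delta\|_2\|\delta^{\rm l}\|_2 .
\]
By Cauchy--Schwarz and \eqref{neg}, the sum is negligible. At regular times we use here that the bounds behind \eqref{neg} are $o(N^2\nu)$.

For the second term,
\[
\sum\delta H\delta=g_d^2\Big\{\Phi_d^*(Q^d)-\sum_{a\in d}V_aQ_aV_a^*+\sum_{a\ne b\in d}V_aV_b^*HV_aV_b^*\Big\}.
\]
The middle sum has trace norm $O(N)$. We bound the last sum by duality. Let $M=H(I+A)^{1/2}M_0(I+A)^{1/2}H$ with $\|M_0\|\le1$. Then \eqref{basic} gives
\[
\Big|\sum_{a\ne b\in d}\tr\{(V_b^*MV_a)(V_b^*HV_a)\}\Big|\le\|A^{1/2}MA^{1/2}\|_2\,\|A^{1/2}HA^{1/2}\|_2\lesssim N .
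\]
So only $\Phi_d^*(Q^d)$ remains.

The explicit time dependence of $H$ contributes $-\sum_d\dot g_dHA^dH$. By \eqref{char}, up to negligible terms,
\[
\cD H=\sum_d\kappa_dg_d^2\,H\big[\Phi_d^*(\Delta^d)+q_d\{\Phi_d^*(C_t)-\nu A^d\}\big]H .
\]
The second part is negligible by Proposition~\ref{A3} and the crude bound $\|\Phi_d^*(C_t)\|_1\le2N\nu$. The first part is controlled by \eqref{star}. This proves the bound on $\cD H$.

\emph{Step 3: the drift of $Q^d$.} A recombination of $a$ between $x$ and $y$ removes $Q_a(x,y)$ from the kernel of $Q^d$. Hence
\[
\cD Q^d=-z\circ Q^d+\Phi_d(\cD H)+\kappa_d\sum_{a\ne b\in d}V_a^*H'V_b ,
\]
where $H'$ results from the coalescence of $a$ and $b$. The middle term is bounded by Step 2 and \eqref{norms}. In the last sum, \eqref{res} gives
\[
V_a^*H'V_b=V_a^*HV_b-g_d\{Q_aQ_b+(V_a^*HV_b)^2\}+V_a^*H\delta H'\delta HV_b .
\]
The terms $V_a^*HV_b$ sum to $\bar V_d^*H\bar V_d-Q^d$, which has trace norm $O(N)$. By \eqref{basic}, the terms in braces sum to $(Q^d)^2$ up to trace norm $O(N)$. The final terms have total trace norm at most a constant times $\sum_{a\ne b}\|V_a^*H\delta\|_2^2$, and
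\[
\|V_a^*H\delta\|_2\lesssim\|Q_aV_b^*\|_2+\|V_a^*HV_b\|_2+\|V_b(V_a^{\rm l})^*\|_2 .
\]
The sum of the squares is negligible by \eqref{basic} and \eqref{neg}.

Finally,
\[
(Q^d)^2-q_d^2C_t^2=q_d(C_t\Delta^d+\Delta^dC_t)+(\Delta^d)^2,\qquad
\tr(\Delta^d)^2\le\tr\{|\Delta^d|(Q^d+q_dC_t)\}.
\]
By \eqref{star}, this difference has expected trace norm $O(N\nu\cE+N^2\nu/L)$. Subtracting
$\cD(q_dC_t)=-z\circ(q_dC_t)-\kappa_dg_dq_d^2\nu C_t$ gives the result.
\end{proof}

\subsection*{A.5 Conservation of the resolvent trace}

Let $\Pi$ be the coordinate projection onto the target haplotypes.

\begin{prop}\label{A5}
We have $\sup_{t\le t_1}\cE(t)=o(N)$ and $\E|\tr\Pi(H_{t_1}-H_0)|=o(N)$.
\end{prop}

\begin{proof}
\emph{Step 1: a finite-dimensional projection.} Fix $t\le t_1$. Divide $[0,1]$ into $\lceil L^{1/2}/\nu(t)\rceil$ equal cells, and let $\cP$ project onto the functions that are constant on each cell. Proposition~\ref{A1}(a) and $\rho t\nu(t)\le2$ give $\E\tr(I-\cP)R\lesssim NL^{-1/2}$. Similarly, $\tr(I-\cP)C_t\lesssim L^{-1/2}$. For $M\succeq0$,
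\[
\|M-\cP M\cP\|_1\le2\{\tr M\cdot\tr(I-\cP)M\}^{1/2}.
\]
Applying this to $Q^d$ and to $q_dC_t$ shows that
\[
\E\|\Delta^d_t\|_1\le\E\|\cP\Delta_t^d\cP\|_1+o(N).
\]
For any operator $M$, the rank of $\cP$ gives
\begin{equation}\label{proj}
\|\cP M\cP\|_1\lesssim L^{1/4}\nu(t)^{-1/2}\|M\|_2,\qquad\text{where }\nu(t)^{-1}\le\rho L^{-3}.
\end{equation}

\emph{Step 2: between demographic events.} Let $\tau$ be the last of the times $\tau_0,\dots,\tau_J$ that is at most $t$. By Proposition~\ref{A4},
\[
\Delta_t^d=C_{t-\tau}\circ\Delta^d_\tau+\int_\tau^tC_{t-s}\circ\big[F_s^d-\kappa_dg_dq_d^2\{C_s^2-\nu(s)C_s\}\big]ds+\int_\tau^tC_{t-s}\circ dM^d_s ,
\]
where $M^d$ is the martingale part of $Q^d$. For the initial term and for $F^d$, we use that $C_{t-s}\circ$ contracts the trace norm.

Consider the deterministic term. The times $s\le2/\rho$ contribute $O(N^2/\rho)=o(N)$ in trace norm. For $s>2/\rho$ and $x\le y$, direct integration shows that the kernel of $C_{t-s}\circ\{C_s^2-\nu(s)C_s\}$ is
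\[
C_t(x,y)\Big[\,y-x-\frac{\nu(s)}2\big\{e^{-2x/\nu(s)}+e^{-2(1-y)/\nu(s)}\big\}\Big].
\]
Its Hilbert--Schmidt norm is at most a constant times $\nu(t)^{1/2}\{\nu(t)+\nu(s)^{3/2}\}$. By \eqref{proj}, these times contribute $O(N^2L^{1/4}/\rho)=o(N)$ after projection.

Next we bound the second moment of the stochastic integral in $\|\cdot\|_2$. Recombinations contribute
\[
\E\int_\tau^t\!\!\iint ze^{-2z(t-s)}\sum_{a\in d}Q_a(x,y)^2\,dx\,dy\,ds\lesssim N\nu(t)+N^2L/\rho ,
\]
by $|Q_a(x,y)|\lesssim|v_a(x)||v_a(y)|$ and Proposition~\ref{A1}(a).

At a coalescence of $a$ and $b$, let primes denote the values after the jump. The jump of $Q^d$ is $\Phi_d'(H'-H)$, plus $V_a^*HV_b+V_b^*HV_a$ if $a,b\in d$. Since $A'\preceq2A$, equations \eqref{basic}--\eqref{res} give
\[
\|\Phi_d'(H'-H)\|_1\le\|(A')^{1/2}H'\|\,\|\delta\|_1\,\|H(A')^{1/2}\|\lesssim\|V_aV_b^*\|_1 .
\]
By Proposition~\ref{A1}(d) and \eqref{basic}, coalescences contribute $O(N^2L^2/\rho+Nt_1)$.

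By \eqref{proj}, the squared trace norm of the projected stochastic integral therefore has mean at most a constant times
\[
NL^{1/2}+N^2L^{-1/2}+N\rho L^{-11/2}=o(N^2).
\]
Altogether,
\[
\cE(t)\le\cE(\tau)+o(N)+O(1)\int_\tau^tN\nu(s)\cE(s)\,ds .
\]
As $N\int_0^{t_1}\nu\lesssim1$, Gronwall's inequality gives $\cE(t)\lesssim\cE(\tau)+o(N)$.

\emph{Step 3: at a demographic event.} Let $\tau=\tau_j\le t_1$ with $j\ge1$. Since $\rho\tau\to\infty$, Proposition~\ref{A1}(c) gives $\E Y_\tau=o(N)$. Suppose that lineage $a$ moves from deme $d(a)$ to deme $d'(a)$. Then $A$ is unchanged, and $B$ jumps by
\[
\delta=\sum_a\{g_{d'(a)}(\tau)-g_{d(a)}(\tau-)\}V_aV_a^* .
\]
Given the past, the summands are independent, and they are centered by \eqref{char}. Hence $\E\|\delta\|_2^2\le\E Y_\tau=o(N)$, and
\begin{equation}\label{pulse}
\E\nA{H_\tau-H_{\tau-}}\lesssim N^{1/2}\,\E\|\delta\|_2=o(N).
\end{equation}
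With $\Phi_d$ taken after the move and $Q_a$ before it, \eqref{char} also gives
\[
\Delta^{d}_\tau=\Phi_d(H_\tau-H_{\tau-})+\sum_a\big[1\{d'(a)=d\}-P_j(d(a),d)\big]Q_a+\sum_{d''}P_j(d'',d)\Delta^{d''}_{\tau-}.
\]
The middle term has second moment $O(\E Y_\tau)=o(N)$ in $\|\cdot\|_2$. By \eqref{proj}, its projection has expected trace norm $o(N)$. Thus $\cE(\tau)\le\cE(\tau-)+o(N)$. There are finitely many events and $\cE(0)=0$, so the first claim follows.

\emph{Step 4.} By Proposition~\ref{A4} and the first claim, the integrated drift of $\tr\Pi H_t$ is $o(N)$ in $L^1$. Its jumps at the times $\tau_j$ are controlled by \eqref{pulse}. Its jump at a coalescence is $O(\|V_aV_b^*\|_1)$, so its martingale part has variance $o(N^2)$ by Proposition~\ref{A1}(d).
\end{proof}

\subsection*{A.6 Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The claim about $WW^T$ is part of Proposition~\ref{A2}. We have $B_{t_1}=A_{t_1}$, and $U_0A_{t_1}U_0^T-UA_{t_1}U^T$ has rank at most two. By Proposition~\ref{A2}, the trace of the target block of $(\Lambda+K)^{-1}$ therefore differs from $\tr\Pi H_{t_1}$ by $o(N)$ in $L^1$.

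By the Schur complement formula, that block equals $\omega(I+\omega\Sigma_\lambda)^{-1}$. Also $\tr\Pi H_0=n_*\omega/\{1+\omega c_k(u)\}$. Proposition~\ref{A5} now gives
\[
n_*^{-1}\tr\{\Sigma_\lambda(I+\omega\Sigma_\lambda)^{-1}\}\to\frac{c_k(\lambda,\omega)}{1+\omega c_k(\lambda,\omega)}\qquad\text{in }L^1 .
\]
Since $0\preceq\Sigma_\lambda\preceq WW^T$, the ordered eigenvalues of $\Sigma_\lambda$ are at most the corresponding eigenvalues of $K$. So \eqref{UI} shows that the left side differs from $n_*^{-1}\tr\Sigma_\lambda$ by $O(\omega)+o(1)$ in $L^1$. Let $\omega\to0$. The last assertion follows because $\Sigma_{\lambda_0}$ is the conditional error covariance of $\Sh_{\lambda_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $T_\lambda=WX^T(XX^T+\lambda I)^{-1}$, so that $\Sh_\lambda=T_\lambda\y_\alpha$. The function $\tr\Sigma_\lambda$ is concave in $\lambda$, with derivative $\|T_\lambda\|_2^2$. Its normalized limit $c_k^*$ is differentiable, so $n_*^{-1}\|T_\lambda\|_2^2\to c'$ in probability. Given the genotypes, the means of $\y_\eta^T\Sh_\lambda$, $|\Sh_\lambda|^2$ and $|\y_\eta|^2$ are
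\[
\varphi\tr(WW^T-\Sigma_\lambda),\quad\tr(WW^T-\Sigma_\lambda)+(\lambda_0-\lambda)\|T_\lambda\|_2^2,\quad\tr WW^T+n_*(h_\eta^{-2}-1).
\]
After division by $n_*$, they converge to $\varphi(1-c)$, $1-c+(\lambda_0-\lambda)c'$ and $h_\eta^{-2}$. The middle limit is at least $(1-c)^2$, by Cauchy--Schwarz applied to $W\alpha$ and $\Sh_\lambda$.

We next show that the three quantities are within $o_p(n)$ of these means. Let $\cP_b$ be the spectral projection of $WW^T$ on $[0,b]$. Since $T_\lambda(XX^T+\lambda I)T_\lambda^T\preceq WW^T$, the conditional covariances of $\Sh_\lambda$ and $W\eta$ are dominated by a constant multiple of $WW^T$. By \eqref{UI} with $\omega=1/b$, their components outside the range of $\cP_b$ have mean square $O(n/b)+o(n)$. So it suffices to treat $\cP_b\Sh_\lambda$, $\cP_bW\eta+\epsilon_\eta$ and their sum, for fixed $b$.

Given the genotypes, each of these is a sum $\xi=\sum_j\xi_j$ of independent centered vectors, one for each SNP and one for each error. For such a sum,
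\[
\operatorname{Var}|\xi|^2\le2\|\operatorname{Cov}\xi\|_2^2+\sum_j\E|\xi_j|^4 .
\]
The first term is $O(n)$. We have $\|\cP_bT_\lambda\|^2\le b/\lambda$, so the errors contribute $O(n)$ to the second. Each genotype column has squared length $O(N/\mu)$, and these squared lengths sum to $\tr K=O_p(N)$. The SNPs therefore contribute $o(\mu)\,O_p(N^2/\mu)=o_p(N^2)$. Polarization now proves (a).

For (b), condition on $(X,W,\y_\alpha)$. Then $\y_\eta$ is Gaussian, with mean $\varphi\Sh_{\lambda_0}$ and covariance at most $WW^T+h_\eta^{-2}I$. By \eqref{UI}, $\|K\|=o_p(n)$. Hence $|\y_\eta^TS|/|S|\le|\varphi|\,|\Sh_{\lambda_0}|+o_p(n^{1/2})$. The limits found above give $|\Sh_{\lambda_0}|^2/n_*\to r_k^2$ and $|\y_\eta|^2/n_*\to h_\eta^{-2}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1}--\ref{cor3}]
Without admixture, the first-order condition for \eqref{Psi} is
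\[
u_e^*=s_e\sum_j\frac{f_jc_j^*}{\lambda+c_j^*},
\]
where the sum is over the demes whose paths contain $e$. Summing along the path of $d$ gives $-\log c_d^*=\sum_js_{dj}f_jc_j^*/(\lambda+c_j^*)$. At $\lambda=\lambda_0$ this is \eqref{tree}, and \eqref{power} is the case $f_1=1$.

In Corollary~\ref{cor2}, $c_k^*=e^{-\theta x}$, where $x=se^{-x}/(\lambda+e^{-x})$. The solution is analytic in $1/\lambda$ near zero, and
\[
1-c_k^*=\frac{\theta s}{\lambda}-\frac{b}{\lambda^2}+O(\lambda^{-3}),\qquad b=\theta s(1+s)+\frac{\theta^2s^2}2 .
\]
Hence $1-c+(\lambda_0-\lambda)c'=(b+\lambda_0\theta s)\lambda^{-2}+O(\lambda^{-3})$. Now apply Theorem~\ref{thm2}(a) and use $1+\lambda_0=h_\alpha^{-2}$.

In Corollary~\ref{cor3}, every edge in $[0,\tau_1)$ has $s_e=0$, so $u^*_e=0$ on these edges. Conditioning on the first move gives $c_k^*=\sum_d\pi_dc_d^*$.
\end{proof}

\end{document}
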